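\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\pa{\partial}
\newcommand\supp{\operatorname{supp}}
\newcommand\loc{\operatorname{loc}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Inverse Problem for Open Wave-Guide Networks:\\
One Scattering Coefficient Determines the Junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scalar model for a network of open, dielectric wave-guides in
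$\bbR^3.$ A guided mode sent into such a network produces outgoing guided
modes and radiation, and normally only the guided modes are observed. We prove
that, for generic cross-sections, any one off-diagonal entry of the guided-mode
scattering matrix, known on any set of frequencies of positive measure,
determines the permittivity throughout the junction. The arms may point in
arbitrary directions. The junction may be any bounded, measurable medium, and
may be dispersive and absorbing. In particular, the complex transmission
spectrum between two generic single-mode fibers determines the device that
joins them. The proof rests on the logarithmic singularity of the transverse
Green's function at a cut-off frequency, which forces a single guided amplitude
to encode the whole radiated field.
\end{abstract}

\tableofcontents

\section{Introduction}
An open wave-guide network consists of finitely many dielectric fibers that run
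out to infinity and are joined in a bounded region. The direct scattering
problem for two channels in the plane is solved in~\cite{Ep1,Ep2}; see
also~\cite{BGH}. General scalar networks are treated in~\cite{EM}, which builds
on~\cite{Vasy}, and radiation conditions for Maxwell's equations are given
in~\cite{EMQV}. A principal output of this theory is the matrix of
channel-to-channel scattering coefficients, known to engineers as the
$S$-parameters. These are also the quantities that one measures.

In this paper we ask what the $S$-parameters say about the junction. At first
sight they should say little. There are finitely many of them at each frequency,
they omit all of the radiation, and a guided mode is exponentially small away
from its fiber. We show that in three dimensions a single one of them
generically determines the junction completely.

\subsection{Scattering coefficients for wave-guide networks}
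We use the time dependence $e^{-i\omega t},$ normalize the background
permittivity to be $1,$ and study the operator
\begin{equation}
  P(\omega)=\Delta+\omega^2\epsilon(x,\omega),\qquad x\in\bbR^3.
\end{equation}
The open upper half plane is denoted by $\bbC_+.$

\begin{definition}
A \emph{medium} is a holomorphic map $\omega\mapsto\epsilon(\cdot,\omega)$ from
$\bbC_+$ to $L^\infty(\bbR^3)$ such that, for some $0<c_0\le1$ and $r_0>0,$
\begin{equation}\label{passive}
  \Im(\omega\epsilon)\ge c_0\Im\omega\ \text{ for all }x,\qquad
  \Im(\omega\epsilon)\ge \Im\omega\ \text{ for }|x|>r_0.
\end{equation}
\end{definition}

These conditions express causality and passivity. They hold for every bounded,
real $\epsilon(x)$ that has a positive lower bound and is at least $1$ outside
a ball. They also allow conductors and Drude--Lorentz materials.

\begin{definition}
A \emph{port} of a medium is a unit vector $e$ together with a
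\emph{cross-section} $V.$ This is a bounded, compactly supported function
$V\ge0$ on $e^\perp\simeq\bbR^2,$ with a positive lower bound on some disc.
Writing $x=y+ze,$ $y\in e^\perp,$ we require that for some $r_1>0$ and
$0<\alpha<\pi/8,$
\begin{equation}
  \epsilon(x,\omega)=1+V(y)\quad\text{ where }|x|>r_1,\ \angle(x,e)<3\alpha.
\end{equation}
\end{definition}

If the fibers of a network are denser than the background, then each arm is a
port; arms with the same direction count as one port with several cores. Apart
from~\eqref{passive}, we assume nothing about the medium away from the one or
two ports where measurements are made.

For $\omega>0$ the positive eigenvalues $\kappa^2$ of $\Delta_y+\omega^2V,$ and
their real, $L^2$-normalized eigenfunctions $v,$ can be arranged into analytic
branches, see~\cite[Ch.~VII]{Kato}. On each branch $\kappa$ is increasing. The
branch lives on an interval $(\omega_*,\infty),$ and $\kappa\to0$ as
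$\omega\to\omega_*.$ We call such a branch a \emph{guided mode}, and
$\omega_*\ge0$ its \emph{cut-off frequency}. With
$\beta=\sqrt{\omega^2+\kappa^2},$ the incoming wave is $W=e^{-i\beta z}v(y).$

For each port fix a smooth function $\chi$ with bounded derivatives, supported
in $\{|x|>r_1,\ \angle(x,e)\le2\alpha\}$ and equal to $1$ on
$\{|x|>r_1+1,\ \angle(x,e)\le\alpha\}.$ We take the cones of different ports to
be disjoint. Let $a$ and $b$ be guided modes, of the same port or of different
ports, and set
\[
  f_a=P(\omega)(\chi_aW_a)=[\Delta,\chi_a]W_a.
\]
Since $v_a$ decays exponentially, $f_a$ is an $L^2$-valued holomorphic function
of $\omega$ near the half line on which the mode exists. For small
$\Im\omega>0$ let $R(\omega)=P(\omega)^{-1}$ and put
\begin{equation}\label{Sdef}
  u_a=\chi_aW_a-R(\omega)f_a,\qquad
  S_{ba}(\omega)=\frac{i}{2\sqrt{\beta_a\beta_b}}\int_{\bbR^3}u_af_b\,dx.
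\end{equation}
Neither quantity depends on the choice of cut-off functions, because changing
$\chi$ changes $\chi W$ by an exponentially decaying function.

The \emph{scattering coefficient} at a real frequency is the non-tangential
limit of $S_{ba}.$ We show in Lemma~\ref{lem:bv} that it exists at almost every
frequency at which both modes exist. Where the limiting absorption principle
holds, as it does for the smooth networks of~\cite{EM,Vasy}, Green's formula
identifies it with the flux-normalized amplitude of the outgoing mode $b$ that
is produced by the incoming mode $a.$

\subsection{The main results}
We need one hypothesis on the fibers used for the measurement.

\begin{definition}
A cross-section $V,$ or the corresponding port, is \emph{non-degenerate} if
there is no $\omega>0$ for which $\Delta w+\omega^2Vw=0$ has a non-zero solution
on $\bbR^2$ that tends to zero at infinity.
\end{definition}

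Informally, every mode spreads out over the whole plane as it reaches cut-off.
In Appendix~\ref{app:gen} we show that, for any cross-section $V,$ and for
$\phi$ in a residual subset of $C^\infty(\bbR^2;\bbR),$ the cross-section
$Ve^\phi$ is non-degenerate.

\begin{theorem}\label{thm:main}
Let $\epsilon_1$ and $\epsilon_2$ be media that agree outside a bounded set, and
let $a$ and $b$ be guided modes of non-degenerate ports. Assume that at least
one of the following conditions holds:
\begin{enumerate}
\item[(i)] The modes $a$ and $b$ have different cut-off frequencies.
\item[(ii)] The two ports have different sets of cut-off frequencies.
\end{enumerate}
If the scattering coefficients $S_{ba}$ of the two media agree on a set of real
frequencies of positive measure, then
$\epsilon_1(\cdot,\omega)=\epsilon_2(\cdot,\omega)$ for every $\omega\in\bbC_+.$
\end{theorem}

Thus one function of one variable determines a function of four variables.
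Case~(ii) includes the transmission between the fundamental modes of two fibers,
on a band where both are single-mode. Case~(i) includes conversion between any
two modes of one port, since Lemma~\ref{lem:cut} shows that these have different
cut-off frequencies. We therefore have:

\begin{corollary}
Suppose that the ports of a network are non-degenerate, and that no two have the
same set of cut-off frequencies. Then each off-diagonal entry of its scattering
matrix, on any band where it is defined, determines the junction.
\end{corollary}

Multiplying $V$ by a constant rescales its cut-off frequencies, so both
hypotheses can be met by an arbitrarily small change of the fibers.

\begin{remark}
Neither hypothesis can be omitted from Theorem~\ref{thm:main}. Rotating a bounded
perturbation about the axis of a straight, circular fiber does not change the
coefficient between two radial modes. Here (i) holds, but the port is
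degenerate. Sliding a bounded perturbation along any straight fiber does not
change the transmission of a mode into itself. Here the ports can be
non-degenerate, but (i) and (ii) fail.
\end{remark}

The same argument shows that no radiating pulse can avoid a guided mode.

\begin{theorem}\label{thm:source}
Let $b$ be a guided mode of a non-degenerate port of a medium, and let $B$ be a
ball centered at $0.$ For $j\in L^2((0,t_0)\times B),$ $t_0<\infty,$ put
$J(\omega)=\int e^{i\omega t}j(t,\cdot)\,dt.$ If the guided amplitude
$\int (R(\omega)J(\omega))f_b\,dx$ has limit zero on a set of real frequencies of
positive measure, then $R(\omega)J(\omega)=0$ outside $B$ for all
$\omega\in\bbC_+.$
\end{theorem}

\subsection{Earlier work}
The closest results known to us concern closed wave-guides and gratings. Eskin,
Ralston and Yamamoto~\cite{ERY}, and Isozaki, Kurylev and Lassas~\cite{IKL},
prove uniqueness from the coefficients between all of the modes, which requires
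an unbounded range of frequencies. They continue these coefficients analytically
to the evanescent modes, and then use the completeness of the modes in the
cross-section. We borrow the idea of continuing in the frequency. In an open
wave-guide, however, the modes are not complete, and we are given only one
coefficient.

The uniqueness theorems for open, stratified media in~\cite{Isozaki,Weder} use
the radiative part of the scattering operator. For the related three-body
problem, Uhlmann and Vasy~\cite{UV} use only bound channels, and recover part of
the Fourier transform of a small effective interaction. Uniqueness from a single
measurement is known for wave equations when the input is specially designed to
contain infinitely many separable signals, see~\cite{HLO,FK}. In our setting the
input is an ordinary guided mode.

Our splitting of the Green's function, and the exponentially weak binding that
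it produces, go back to Simon~\cite{Simon} and Klaus and Simon~\cite{KS}. The
proof ends with the theorem of Sylvester and Uhlmann~\cite{SU}. The new steps
are those in Sections~\ref{sec:sep} and~\ref{sec:pat}.

\subsection{Contents of the paper}
Section~\ref{sec:cx} defines total fields at complex frequencies. In
Section~\ref{sec:green} we treat $s=\kappa^2$ and $\log\kappa$ as independent
variables. This embeds the guided modes into a family of waves with two
parameters, $(\omega,s).$ Near a cut-off, $s$ is so small along the physical
dispersion curve that causality lets us separate the powers of $s.$ We use this
in Section~\ref{sec:sep} to show that the data determine the response to the
whole two-parameter family. In Section~\ref{sec:pat} we show that, for a
non-degenerate port, this family determines the radiation pattern near the
fiber. Section~\ref{sec:end} completes the proofs.

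We use the unique continuation principle without further comment: if
$u\in H^2_{\loc}$ satisfies $|\Delta u|\le C|u|$ in a connected open set and
vanishes in an open subset, then $u=0.$ Positive constants $c,C,$ and large
integers $n,$ may change from line to line. We always write $\lambda=\omega^2.$

\section{The Scattering Coefficients at Complex Frequencies}\label{sec:cx}
We start with an estimate of the type introduced in~\cite{CT}.

\begin{lemma}\label{lem:ct}
For $\omega\in\bbC_+$ the operator $P(\omega):H^2(\bbR^3)\to L^2(\bbR^3)$ is
invertible. Its inverse is holomorphic, and is symmetric for the bilinear
pairing. For real $\mu$ with $|\mu|<\Im\omega,$ it acts on $e^{-\mu|x|}L^2,$ with
\begin{equation}\label{ct}
  \|e^{\mu|x|}Rf\|+|\omega|^{-1}\|e^{\mu|x|}\nabla Rf\|\le
  \frac{Ce^{|\mu|r_0}}{|\omega|(\Im\omega-|\mu|)}\|e^{\mu|x|}f\|.
\end{equation}
Moreover $\|\omega\epsilon(\cdot,\omega)\|_\infty\le C(1+|\omega|^2)/\Im\omega.$
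\end{lemma}

\begin{proof}
The last statement is the standard bound for holomorphic functions on $\bbC_+$
with positive imaginary part. Invertibility follows from the Lax--Milgram lemma
and the identity
\begin{equation}\label{coer}
  \Im\Big(\frac1\omega\int (Pu)\bar u\Big)=
  \frac{\Im\omega}{|\omega|^2}\|\nabla u\|^2+\int\Im(\omega\epsilon)|u|^2.
\end{equation}
Let $Pu=f$ and $Y=(i\omega)^{-1}\nabla u,$ and let $\varphi$ be a bounded
truncation of $\mu(|x|-r_0)_+.$ Integrating the real part of
$\operatorname{div}(e^{2\varphi}\bar uY)$ gives
\[
  \int e^{2\varphi}\big[\Im\omega\,|Y|^2+\Im(\omega\epsilon)|u|^2\big]\le
  \int e^{2\varphi}\big[2|\nabla\varphi||Y||u|+|\omega|^{-1}|f||u|\big].
\]
By~\eqref{passive} it follows that
\[
  c_0(\Im\omega-|\mu|)\big(\|e^\varphi Y\|^2+\|e^\varphi u\|^2\big)\le
  |\omega|^{-1}\|e^\varphi f\|\,\|e^\varphi u\|.
\]
Removing the truncation proves~\eqref{ct} for compactly supported $f,$ and these
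are dense.
\end{proof}

\begin{lemma}\label{lem:bv}
Let $f,f'$ be $L^2$-valued holomorphic functions near $\omega_0>0.$ Then
$\int(R(\omega)f(\omega))f'(\omega)\,dx$ belongs to the Hardy space $H^{1/2}$ of a
small upper half disc centered at $\omega_0.$
\end{lemma}

\begin{proof}
Suppose first that $f,f'$ are constant, and let $E=\omega\int(Rf)f'.$ If
$f'=\bar f,$ then $\Re(iE)\ge0$ by~\eqref{coer}, so
$|E|^{1/2}\le\sqrt2\,\Re\sqrt{iE}.$ By polarization and scaling, in general
$|E|^{1/2}$ has a harmonic majorant on $\bbC_+$ whose value at $i$ is at most
$C(\|f\|\|f'\|)^{1/2}.$ Now expand $f$ and $f'$ in Taylor series about
$\omega_0.$ On a small half disc the sum of the corresponding majorants
converges, by Harnack's theorem.
\end{proof}

A function in $H^{1/2}$ has non-tangential limits almost everywhere, and these
vanish on a set of positive measure only if the function is zero,
see~\cite[Ch.~2]{Duren}. In particular the scattering coefficients are well
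defined.

From now on $B$ is an open ball centered at $0.$ In the proof of
Theorem~\ref{thm:main} it contains the support of
\[
  q=\omega^2(\epsilon_1-\epsilon_2).
\]
We increase $r_1$ so that the cut-off functions $\chi$ vanish near $\overline B.$
Fix a port. We consider incident waves of the form
\begin{equation}\label{inc}
  W=e^{-i\beta z}w(y),\qquad (\Delta_y-s+\lambda V)w=0,\qquad s=\beta^2-\omega^2.
\end{equation}
Such a wave is \emph{admissible} if $[\Delta,\chi]W\in e^{\mu|x|}L^2$ for some
$\mu<\Im\omega.$ In this case Lemma~\ref{lem:ct} defines the total field in $B,$
\[
  u[W]=-R(\omega)[\Delta,\chi]W\big|_B\in L^2(B).
\]
It depends holomorphically on parameters if $W$ does, and is locally uniformly
admissible. For $J\in L^2(B)$ put
\begin{equation}\label{UF}
  U=R(\omega)J,\qquad F=[\Delta,\chi]U=P(\omega)(\chi U).
\end{equation}
The functions $U$ and $F$ belong to $e^{-\mu|x|}L^2$ for every $\mu<\Im\omega.$
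The symmetry of $R$ and an integration by parts give
\begin{equation}\label{dual}
  \int_BJ\,u[W]\,dx=\int FW\,dx.
\end{equation}

Let subscripts $1,2$ refer to the two media. As $R_1-R_2=-R_2qR_1,$ the
difference of their coefficients $S_{ba}$ is
$i(2\sqrt{\beta_a\beta_b})^{-1}\int q\,u_1[W_a]u_2[W_b].$ By Lemma~\ref{lem:bv}
and analytic continuation, the hypothesis of Theorem~\ref{thm:main} implies that
\begin{equation}\label{data}
  \int_Bq\,u_1[W_a]\,u_2[W_b]\,dx=0
\end{equation}
for all $\omega\in\bbC_+$ sufficiently near the half line on which both modes
exist.

We also need waves that grow in $y.$ For $|s|<|\omega|^2$ let
$\beta=\omega\sqrt{1+s/\omega^2},$ and consider the open set of $(\omega,s)$ with
$\omega\in\bbC_+$ and
\begin{equation}\label{Omega}
  \Im\beta\,\cos\vartheta+|\Re\sqrt s|\sin\vartheta<\Im\omega
  \quad\text{ for all }\vartheta\in[\alpha,2\alpha].
\end{equation}
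Let $\Omega$ be its connected component containing $\bbC_+\times\{0\}.$ Outside a
bounded set, $\nabla\chi$ is supported where $\alpha\le\angle(x,e)\le2\alpha.$
Hence $W$ is admissible if $(\omega,s)\in\Omega$ and $w,\nabla w$ grow at most like
a polynomial times $e^{|\Re\sqrt s||y|}.$ There is a $c_1>0$ such that $\Omega$
contains all points of the following three types:
\begin{equation}\label{types}
  |s|^{1/2}\le c_1\Im\omega;\qquad -c_1|\omega|^2\le s\le0;\qquad
  s=-\omega^2\sin^2\vartheta_0,\ \ 0\le\vartheta_0<\alpha.
\end{equation}
For the first type use $|\beta-\omega|\le|s|/|\omega|$; for small $c_1$ the left
side of~\eqref{Omega} is then at most $(1-c_1)\Im\omega.$ For the second use
$\pa_s\Im\beta=-\Im\beta/(2|\beta|^2)$ along the real $s$-axis. For the third the
left side of~\eqref{Omega} equals $\Im\omega\cos(\vartheta-\vartheta_0).$

\section{The Structure of the Transverse Green's Function}\label{sec:green}
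Fix a port, and a number $0<\kappa_0<1,$ chosen in Lemma~\ref{lem:pos}. Let
$s_0=\kappa_0^2.$ With $\gamma$ denoting Euler's constant, define
\begin{equation}\label{kern}
\begin{split}
  A_s(y)&=\frac1\pi\int_0^\pi\cosh(\sqrt s\,|y|\cos t)\,dt=I_0(\sqrt s\,|y|),\\
  N_s(y)&=-\frac1{2\pi^2}\int_0^\pi\cosh(\sqrt s\,|y|\cos t)
  \big[\gamma+\log(2\kappa_0|y|\sin^2t)\big]dt.
\end{split}
\end{equation}
These are entire functions of $s.$ By~\cite[10.32.6]{DLMF}, the Green's function
of $\kappa^2-\Delta_y$ is
\begin{equation}\label{split}
  \frac1{2\pi}K_0(\kappa|y|)=N_s(y)+LA_s(y),\quad\text{ where }
  s=\kappa^2,\ \ \kappa=\kappa_0e^{-2\pi L}.
\end{equation}
We now let $s$ and $L$ vary independently. For all $(s,L)\in\bbC^2,$ the kernel
$G_{s,L}=N_s+LA_s$ is a fundamental solution of $s-\Delta_y.$ For $|y|\ge1,$ it
and its gradient are bounded by $C(1+|L|)|y|e^{|\Re\sqrt s||y|},$ locally
uniformly in $s.$

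Let $\cH=L^2(V\,dy),$ with the \emph{bilinear} pairing
$\langle g,h\rangle=\int ghV\,dy.$ Define Hilbert--Schmidt operators on $\cH$ by
\[
  N(s)g=N_s*(Vg),\qquad A(s)g=A_s*(Vg),\qquad T(s,L)=N(s)+LA(s).
\]
They are symmetric for this pairing, and self-adjoint for real $s,L.$ If
$g=\lambda T(s,L)g$ with $g\ne0,$ we call $\lambda$ a \emph{characteristic value}
of $T(s,L).$ In this case
\begin{equation}\label{ext}
  w=\lambda\,G_{s,L}*(Vg)
\end{equation}
extends $g$ to a solution of the equation in~\eqref{inc}. Note that
$A(0)=\langle\cdot,1\rangle1.$ For $k\ge0,$ the number
$\langle A(-k^2)g,\bar g\rangle$ is the mean of $|\widehat{Vg}|^2$ over the circle
of radius $k.$ Thus $A(s)\ge0$ for $s\le0.$

\begin{lemma}\label{lem:pos}
If $\kappa_0$ is small enough, then for $-s_0\le s\le s_0,$
\[
  \langle N(s)g,\bar g\rangle\ge\tfrac12\|Vg\|_{H^{-1}}^2,\qquad
  |\langle Xg,\bar g\rangle|\le C\|Vg\|^2_{H^{-1}}\ \text{ for }X=A(s),\,N'(s).
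\]
\end{lemma}

\begin{proof}
The kernels $A_s$ and $\pa_sN_s$ have the form
$b_1(y)+b_2(y)|y|^2\log|y|,$ with $b_1,b_2$ smooth. After they are cut off outside
$\supp V-\supp V,$ their Laplacians are integrable, so their Fourier transforms
are $O((1+|\xi|^2)^{-1}).$ This gives the second estimate, with
$C\le C'(1+|\log\kappa_0|),$ where $C'$ depends only on $\supp V.$
By~\eqref{split}, $N_{s_0}$ is the Green's function of $s_0-\Delta,$ so
$\langle N(s_0)g,\bar g\rangle\ge\|Vg\|^2_{H^{-1}}.$ It therefore suffices to take
$2s_0C'(1+|\log\kappa_0|)\le\frac12.$
\end{proof}

The function $N_0*(Vg)$ tends to zero at infinity if $\langle g,1\rangle=0,$ and
otherwise grows logarithmically. Using Liouville's theorem we see that
\begin{equation}\label{nondeg}
  V\text{ is non-degenerate}\iff
  \text{no eigenvector of }N(0)\text{ is orthogonal to }1.
\end{equation}
We assume this from now on.

\subsection{A two-parameter family of incident waves}
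Define the meromorphic functions
\[
  g_0(\lambda)=(1-\lambda N(0))^{-1}1,\qquad m(\lambda)=\lambda\langle g_0(\lambda),1\rangle.
\]
Since $N(0)>0,$ the spectral theorem shows that $m$ is finite and non-zero on
$\bbC\setminus[0,\infty),$ and that $m'>0$ at all of its regular points on $\bbR.$

Where $1-\lambda N(s)$ is invertible we can write
\begin{equation}\label{Mdef}
  1-\lambda T(s,L)=(1-\lambda N(s))(1-LM),\qquad M=\lambda(1-\lambda N(s))^{-1}A(s).
\end{equation}
At $s=0$ the operator $M$ equals $M_0=\lambda\langle\cdot,1\rangle g_0,$ which has
rank one. It satisfies $M_0g_0=mg_0,$ $M_0^2=mM_0,$ and
\[
  (\nu-M_0)^{-1}=\frac1\nu+\frac{M_0}{\nu(\nu-m)}.
\]
Suppose that $g_0$ is finite and $m\ne0.$ For small $s,$ the Riesz projection $\Pi$
of $M$ associated to the circle $|\nu-m|=|m|/2$ then has rank one. We denote the
enclosed eigenvalue by $1/\ell(\omega,s),$ and put $g(\omega,s)=\Pi g_0\ne0.$ Thus
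\[
  g(\omega,s)=\lambda T(s,\ell(\omega,s))g(\omega,s),\qquad \ell(\omega,0)=1/m(\lambda).
\]
Let $w(\omega,s)$ be the extension~\eqref{ext}, and let
$W(\omega,s)=e^{-i\beta z}w(\omega,s).$

These objects are holomorphic near $\bbC_+\times\{0\}.$ The functions
$(1-\lambda N(0))^{-1}$ and $m^{\pm1}$ have at worst poles at any
$\omega_0\in\bbR.$ The formula for $(\nu-M_0)^{-1}$ therefore shows that, for some
$n,$ the construction is also valid on the set
\begin{equation}\label{germ}
  0<|\omega-\omega_0|<1/n,\qquad |s|<|\omega-\omega_0|^n,
\end{equation}
and that $\ell$ and $g$ are $O(|\omega-\omega_0|^{-n})$ there.

\begin{definition}
A function of $\omega,$ and possibly of variables $s_i,$ is \emph{tempered} at
$\omega_0\in\bbR$ if, for some $n,$ it is holomorphic and $O((\Im\omega)^{-n})$ on
the set where $\omega\in\bbC_+,$ $|\omega-\omega_0|<1/n$ and $|s_i|<(\Im\omega)^n.$
\end{definition}

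By~\eqref{ct}, \eqref{types} and~\eqref{germ}, the total field
\begin{equation}\label{taylor}
  u[W(\omega,s)]=\sum_{j=0}^\infty u^{(j)}(\omega)s^j
\end{equation}
is tempered at every real point. The coefficients $u^{(j)}$ are $L^2(B)$-valued
holomorphic functions on all of $\bbC_+,$ and are also tempered at every real
point, as is $q.$

\subsection{The guided modes near cut-off}
\begin{lemma}\label{lem:cut}
The cut-off frequencies are the zeros $\omega_*\ge0$ of $m(\omega^2),$ and each
belongs to exactly one mode. Let $\tau=\omega-\omega_*,$ and let $p=2$ if
$\omega_*=0$ and $p=1$ otherwise. Then
\begin{equation}\label{pole}
  \ell(\omega,0)=r\tau^{-p}+O(1),\quad\text{ with }r>0.
\end{equation}
For small $\tau$ in the sector $|\arg\tau|<\pi/8$ there is a holomorphic function
\begin{equation}\label{disp}
  s(\omega)=s_0e^{-4\pi\ell(\omega,0)}\big(1+O(e^{-c|\tau|^{-p}})\big)
\end{equation}
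such that, for $\tau>0,$ the mode is a non-zero multiple of $W(\omega,s(\omega)).$
The wave $W(\omega,s(\omega))$ is locally uniformly admissible for small $\tau$
with $0<\arg\tau<\pi/16.$
\end{lemma}

\begin{proof}
Let $m(\omega_*^2)=0.$ Then~\eqref{pole} holds because $m'>0.$ For large $n,$
Cauchy's estimates on~\eqref{germ} give
$|\ell(\omega,s)-\ell(\omega,0)|\le|s||\tau|^{-n}\le1$ on the disc
$|s|\le|\tau|^n.$ For $\tau$ in the sector, the right side of the equation
\begin{equation}\label{fixed}
  s=s_0e^{-4\pi\ell(\omega,s)}
\end{equation}
is therefore $O(e^{-c|\tau|^{-p}})$ on this disc. By Rouch\'e's theorem the equation
has exactly one solution there. This solution is holomorphic,
satisfies~\eqref{disp}, and is positive for $\tau>0.$ By~\eqref{split},
$w(\omega,s(\omega))$ is then an $L^2$-eigenfunction. Hence $\omega_*$ is a cut-off
frequency.

Conversely, take any mode, with cut-off $\omega_*,$ and let
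$\omega\downarrow\omega_*.$ Define $s,L$ by~\eqref{split}, so that $L\to+\infty$ and
$Ls\to0.$ The restriction $g$ of the mode to the core, normalized in $\cH,$
satisfies
\[
  g=\lambda N(0)g+\lambda L\langle g,1\rangle+o(1).
\]
Suppose that $\lambda_*=\omega_*^2>0.$ Then $L\langle g,1\rangle$ is bounded. By
compactness a subsequence converges to a unit vector $g_*$ with
$(1-\lambda_*N(0))g_*=C_*,$ a constant, and $\langle g_*,1\rangle=0.$
By~\eqref{nondeg}, $C_*\ne0.$ Pairing with an eigenvector and
using~\eqref{nondeg} again shows that $1-\lambda_*N(0)$ is invertible. Thus
$g_*=C_*g_0(\lambda_*),$ and $m(\lambda_*)=0.$ If $\omega_*=0,$ then the
invertibility and the vanishing of $m$ are trivial.

In either case $\nu=1/L$ is an eigenvalue of $M=M_0+O(s).$ From $M_0^2=mM_0$ we get
$\nu(\nu-m)=O(s),$ and so $m=\nu(1+o(1)).$ It follows that
$s=s_0e^{-4\pi/\nu}\le\tau^n$ and that $L=\ell(\omega,s).$ Hence $s$ is the solution
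of~\eqref{fixed} found above, and $g$ is in the range of $\Pi.$ This proves that
the mode is unique.

Finally, let $0<\arg\tau<\pi/16.$ If $\Im\omega\ge c|\tau|^{p+1},$ for a fixed
$c>0,$ then $(\omega,s(\omega))$ is of the first type in~\eqref{types}. For the
remaining $\omega,$ note that $L=\ell(\omega,s(\omega))$ and $\beta-\omega$ are real
on the real axis. Their derivatives are $O(|\tau|^{-p-1})$ and $o(1),$
respectively. For small $c$ we therefore have $|\Im L|<\frac14$ and
$\Im\beta\cos\alpha<\Im\omega.$ The first inequality says that $\Re\kappa>0,$ so $w$
and $\nabla w$ are bounded. The second then gives admissibility.
\end{proof}

\section{Separating the Scales at a Cut-off}\label{sec:sep}
A tempered function cannot be as small as $s(\omega)$ unless it vanishes. To state
this precisely, for $\omega_0\in\bbR$ let $\Gamma(\omega_0)$ be the horn
\[
  \Re\tau>0,\qquad|\tau|^3<\Im\tau<|\tau|^{3/2},\qquad\tau=\omega-\omega_0.
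\]
Statements about the horn refer to small $\tau.$ In it $\arg\tau\to0,$ and so
$\Re\tau^{-p}\sim|\tau|^{-p}.$

\begin{lemma}\label{lem:carlson}
If $E(\omega)$ is tempered at $\omega_0,$ and $E=O(e^{-\delta/|\tau|})$ in
$\Gamma(\omega_0)$ for some $\delta>0,$ then $E=0.$
\end{lemma}

\begin{proof}
Let $\zeta=-1/\tau.$ For large $K$ the half plane $\Im\zeta\ge K$ corresponds to a
small disc tangent to $\bbR$ at $\omega_0,$ on which $\Im\omega\ge K|\zeta|^{-2}.$
Thus $\zeta^{-2n}E$ is bounded and holomorphic in this half plane. As
$t\to-\infty,$ the point $\zeta=t+iK$ lies in the horn. Hence
$\int\log|\zeta^{-2n}E|\,(1+t^2)^{-1}dt=-\infty$ along the boundary line. This is
impossible for a non-zero, bounded, holomorphic function, see~\cite{Duren}.
\end{proof}

\begin{lemma}\label{lem:sep}
\begin{enumerate}
\item[(a)] Let a mode have cut-off $\omega_*.$ If $\Phi(\omega,s)$ is tempered at
$\omega_*,$ and $\Phi(\omega,s(\omega))=0$ in $\Gamma(\omega_*),$ then $\Phi=0.$
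\item[(b)] Let modes $a,b$ have the same cut-off $\omega_*,$ and let their ports
have different sets of cut-off frequencies. Suppose that $\Phi(\omega,s_a,s_b)$ is
holomorphic near $\bbC_+\times\{(0,0)\}$ and tempered at every real point. If
$\Phi(\omega,s_a(\omega),s_b(\omega))=0$ in $\Gamma(\omega_*),$ then $\Phi=0.$
\end{enumerate}
\end{lemma}

\begin{proof}
We begin by treating the two cases together. Write
$\Phi=\sum c_{jl}(\omega)s_a^js_b^l,$ where in case (a) only $l=0$ occurs, and
suppose that $\Phi\ne0.$ Abbreviate $\ell_a=\ell_a(\omega,0)$ and
$\ell_b=\ell_b(\omega,0),$ and let $r_a,r_b$ be the constants in~\eqref{pole}. Let
$\rho$ be the least value of $jr_a+lr_b$ for which $c_{jl}\not\equiv0.$ These values
form a discrete set, so the next one is at least $\rho+2\delta$ for some $\delta>0.$

Cauchy's estimates give $|c_{jl}|\le C(\Im\omega)^{-n(1+j+l)}.$ For any $\eta>0,$
\eqref{disp} shows that in the horn
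\[
  |s_a(\omega)|(\Im\omega)^{-n}\le e^{-4\pi r_a(1-\eta)\Re\tau^{-p}},
\]
and similarly for $b.$ Taking $\eta$ small, the terms with $jr_a+lr_b>\rho$ sum to
$O(e^{-4\pi(\rho+\delta)\Re\tau^{-p}}).$ We multiply the equation
$\Phi(\omega,s_a(\omega),s_b(\omega))=0$ by $e^{4\pi\rho\tau^{-p}},$ and
use~\eqref{disp} once more. This shows that the finite sum
\[
  E(\omega)=\sum_{jr_a+lr_b=\rho}c_{jl}(\omega)\,s_{0,a}^js_{0,b}^l\,
  e^{-4\pi(j\ell_a+l\ell_b-\rho\tau^{-p})}
\]
is $O(e^{-c|\tau|^{-p}})$ in $\Gamma(\omega_*).$ By~\eqref{pole} the exponents are
bounded near $\omega_*,$ so $E$ is tempered there. Lemma~\ref{lem:carlson} implies
that $E=0.$ In case (a) the sum has only one term, and we have a contradiction.

In case (b), $E$ is holomorphic, and hence zero, throughout $\bbC_+.$ Interchanging
$a$ and $b$ if necessary, choose a cut-off frequency $\omega_1$ of the port of $a$
that is not one for the port of $b.$ Then $\omega_1\ne\omega_*,$ and $\omega_1>0,$
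since $0$ is a cut-off for every port. Near $\omega_1$ the functions $\ell_b$ and
$\tau^{-p}$ are bounded, whereas $\ell_a=r/(\omega-\omega_1)+O(1)$ with $r>0.$ The
terms of $E$ have distinct values of $j.$ Among those with $c_{jl}\not\equiv0,$ take
the one with the least $j,$ and solve the equation $E=0$ for its coefficient. We
find that $c_{jl}=O(e^{-c/|\omega-\omega_1|})$ in $\Gamma(\omega_1).$ By
Lemma~\ref{lem:carlson}, $c_{jl}=0,$ which is again a contradiction.
\end{proof}

\begin{proposition}\label{prop:sep}
Under the hypotheses of Theorem~\ref{thm:main}, the coefficients
in~\eqref{taylor} satisfy
\begin{equation}\label{sep}
  \int_Bq\,u_{1,a}^{(j)}\,u_{2,b}^{(l)}\,dx=0\quad\text{ for all }j,l\ge0
  \text{ and }\omega\in\bbC_+.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cut}, an identity like~\eqref{data} that holds just above the
real axis continues analytically into the horn at a cut-off, once the mode is
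normalized as $W(\omega,s(\omega)).$ If the two modes have the same cut-off, then
(ii) holds, and we apply Lemma~\ref{lem:sep}(b) to
\[
  \Phi=\int q\,u_1[W_a(\omega,s_a)]\,u_2[W_b(\omega,s_b)].
\]

Otherwise we may suppose that the cut-offs satisfy $\omega_a<\omega_b.$ The
physical field $u_1[W_a]$ is then tempered at $\omega_b.$ We apply
Lemma~\ref{lem:sep}(a) there to $\int q\,u_1[W_a]\,u_2[W_b(\omega,s)],$ and obtain
$\int q\,u_1[W_a]\,u_{2,b}^{(l)}=0$ near $\omega_b,$ for every $l.$ This identity
continues along the upper side of $(\omega_a,\infty).$ A second application of
Lemma~\ref{lem:sep}(a), at $\omega_a,$ to
$\int q\,u_1[W_a(\omega,s)]\,u_{2,b}^{(l)}$ gives~\eqref{sep}.
\end{proof}

\section{From One Mode to the Radiation Pattern}\label{sec:pat}
In this section we fix one medium and one non-degenerate port. For $J\in L^2(B),$
with $U,F$ as in~\eqref{UF}, let
\[
  X=\chi U,\qquad Q=(\Delta+\lambda)X=F-\lambda VX.
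\]
The support of $Q$ lies in the set
$\cK=\supp\nabla\chi\cup(\supp\chi\cap\supp V),$ where $V$ is regarded as a function
on $\bbR^3.$ For a unit vector $\theta$ with $0<\angle(\theta,e)<\alpha,$ there is a
$\delta>0$ such that $\theta\cdot x\le(1-\delta)|x|+C$ on $\cK.$ We can therefore
define the \emph{radiation pattern}
\begin{equation}\label{pattern}
  \cF_\theta(\omega)J=\int e^{-i\omega\theta\cdot x}Q(x)\,dx.
\end{equation}
By Lemma~\ref{lem:ct}, this is a bounded functional on $L^2(B)$ that is holomorphic
in $\omega\in\bbC_+.$

\begin{proposition}\label{prop:pat}
Let $J:\bbC_+\to L^2(B)$ be holomorphic. If $\int_BJ(\omega)u^{(j)}(\omega)\,dx=0$ for
all $j$ and $\omega,$ then $\cF_\theta(\omega)J(\omega)=0$ for all $\omega\in\bbC_+$ and
all $\theta$ with $0<\angle(\theta,e)<\alpha.$
\end{proposition}

\begin{proof}
For $(\omega,s)\in\Omega$ let $\widehat F(y)=\int e^{-i\beta z}F(y,z)\,dz.$
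By~\eqref{Omega}, $e^{\mu|y|}\widehat F\in L^2(\bbR^2)$ for some $\mu>|\Re\sqrt s|.$
Hence $h=G_{s,L}*\widehat F,$ restricted to $\supp V,$ is a holomorphic
$\cH$-valued function on $\Omega\times\bbC.$ We study
\begin{equation}\label{Psi}
  \Psi(\omega,s,L)=(1-\lambda T(s,L))^{-1}h(\omega,s,L).
\end{equation}
If $D=\det_2(1-\lambda T)$ is the regularized determinant, then $D\Psi$ is
holomorphic, so $\Psi$ is meromorphic. The plan is to show that $\Psi$ does not
depend on $L.$

Fix $g'\in\cH,$ and let $Z\subset\{D=0\}$ be the set of points at which
$\langle\Psi,g'\rangle$ fails to be holomorphic. The polar set of a meromorphic
function is closed, and is locally the zero set of a single holomorphic function.
The Weierstrass preparation theorem therefore gives the following
\emph{persistence property}. If $D$ does not vanish identically on a coordinate
line, then the points of $Z$ on that line persist, and can be followed
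continuously, as the other two coordinates move along a path.

\medskip\noindent{\bf Step 1: $Z$ does not meet $\{s=0\}.$}
By~\eqref{Mdef}, $1-\lambda T(0,L)$ is invertible unless $L=\ell(\omega,0).$ Near
such a point
\[
  (1-\lambda T)^{-1}=\frac{\Pi(1-\lambda N(s))^{-1}}{1-L/\ell(\omega,s)}
  +\text{a holomorphic operator}.
\]
The numerator is symmetric, being a multiple of the residue of a symmetric
family, and its range is spanned by $g=g(\omega,s).$ It therefore annihilates every
$h$ with $\langle g,h\rangle=0.$ Where $L=\ell(\omega,s),$ formul\ae~\eqref{ext}
and~\eqref{dual} and the hypothesis give
\[
  \lambda\langle g,h\rangle=\int\widehat F\,w(\omega,s)\,dy=\int_BJ\,u[W(\omega,s)]\,dx=0.
\]
The singularity is thus removable.

\medskip\noindent{\bf Step 2: the location of the characteristic values.}
Let $-s_0\le s\le0$ and $g=\lambda T(s,L)g,$ with $g\ne0.$ Then
\begin{equation}\label{form}
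  \lambda^{-1}\|g\|^2=\langle N(s)g,\bar g\rangle+L\langle A(s)g,\bar g\rangle.
\end{equation}
We claim that $\langle A(s)g,\bar g\rangle>0.$ For $s=0$ this is~\eqref{nondeg}.
Suppose that it fails for $s=-k^2<0.$ Then $\widehat{Vg}$ vanishes on the circle of
radius $k,$ so $A_s*(Vg)=0.$ By~\eqref{split}, the function $w$ in~\eqref{ext} equals
$\frac{i\lambda}4H_0^{(1)}(k|\cdot|)*(Vg).$ This is outgoing and has zero far field,
so it has compact support by Rellich's lemma, see~\cite{CK}. Unique continuation
gives $w=0,$ a contradiction. We conclude from~\eqref{form} that
\begin{equation}\label{signs}
  \Im\lambda>0\iff\Im L<0.
\end{equation}

\medskip\noindent{\bf Step 3: large circles free of poles.}
Choose $\lambda_0>0$ so that $\lambda_0\|N(s)\|\le\frac18$ for $-s_0\le s\le0.$ Fix
any $s_1<0$ with $|s_1|<\min\{s_0,c_1\lambda_0/2\}.$ By~\eqref{types},
$(\omega,s)\in\Omega$ if $s_1\le s\le0$ and $|\lambda|\ge\lambda_0/2.$ Let
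\[
  \mathcal D=\{\lambda:\ |\lambda-\lambda_0|<\lambda_0/2,\ \Im\lambda>0\}.
\]
Graf's addition formula and the bound $|J_n(t)|\le(t/2)^n/n!$ show that the
eigenvalues $\alpha_j\ge0$ of $A(s_1)$ decay faster than any exponential. There are
therefore arbitrarily large radii $\varrho$ such that
$\lambda_0\varrho\alpha_j\notin(\frac14,4)$ for all $j.$ For $\lambda\in\mathcal D$ and
$|L|=\varrho,$ we have $\|(1-\lambda LA(s_1))^{-1}\|\le2$ and
$\|\lambda N(s_1)\|\le\frac14.$ Hence
\begin{equation}\label{circles}
  \|(1-\lambda T(s_1,L))^{-1}\|\le4\quad\text{ for }\lambda\in\mathcal D,\ |L|=\varrho.
\end{equation}

\medskip\noindent{\bf Step 4: $Z$ has no points with $s=s_1$ and $\lambda\in\mathcal D.$}
Suppose that it has one, and choose $\varrho$ as in Step 3 with $|L|<\varrho.$ By
persistence and~\eqref{circles}, there is such a point, with $|L|<\varrho,$ over
every $\lambda\in\mathcal D.$ We can therefore find points
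$(\lambda_n,s_1,L_n)$ of $Z$ with $\lambda_n\to\lambda_0$ and $L_n\to L_*.$
By~\eqref{signs}, $\Im L_n<0.$ As $\lambda_0$ is a characteristic value of
$T(s_1,L_*),$ formula~\eqref{form} shows that $L_*>0.$

We now move these points to $\{s=0\}.$ Let $(s(t),L(t)),$ $0\le t\le1,$ be the real,
piecewise linear path that goes from $(s_1,L_*)$ to $(s_1,0),$ and then to $(0,0).$
Put $T_t=T(s(t),L(t)).$ By Lemma~\ref{lem:pos}, $T_t>0$ and
\[
  |\langle\pa_tT_tg,\bar g\rangle|\le C_0\langle T_tg,\bar g\rangle.
\]
The min-max principle shows that the logarithms of the ordered characteristic
values of $T_t$ are $C_0$-Lipschitz in $t.$ These values are non-decreasing along the
first leg of the path, because $A(s_1)\ge0.$ Along the second leg they are at least
$8\lambda_0.$ A continuous selection from finitely many such functions has the same
properties. Thus any continuous choice $\lambda_*(t)$ of characteristic values of
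$T_t$ with $\lambda_*(0)=\lambda_0$ satisfies
\begin{equation}\label{trap}
  \lambda_0\le\lambda_*(t)\le e^{C_0}\lambda_0.
\end{equation}

Consider the displaced paths $(s(t),L(t)+L_n-L_*),$ on which $\Im L<0.$ By
persistence, $\lambda_n$ extends to a continuous function $\lambda_n(t)$ that lifts
this path to $Z.$ By~\eqref{signs} the lift stays in $\{\Im\lambda>0\}.$ For fixed
$(s,L)$ the characteristic values are discrete, so the lift can be continued for as
long as it stays in the annulus
\[
  \lambda_0/2\le|\lambda|\le2e^{C_0}\lambda_0.
\]
By Step 1 it cannot be continued to $t=1.$ It must therefore reach the boundary of
the annulus at a first time $t_n<1,$ after which we hold it constant.

The functions $\lambda_n(t)$ are equicontinuous. Indeed, $T_t$ has finitely many
characteristic values in the annulus. For $t'$ near $t$ and $n$ large, those of the
displaced operator at time $t'$ lie in arbitrarily small, disjoint discs about them,
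and a continuous path cannot pass from one disc to another. Passing to a
subsequence, $t_n\to t_*$ and $\lambda_n(t)\to\lambda_*(t)$ uniformly. On $[0,t_*]$ the
limit is a continuous choice of characteristic values of $T_t.$ It starts at
$\lambda_0$ and ends on the boundary of the annulus, which
contradicts~\eqref{trap}.

\medskip\noindent{\bf Step 5: $\Psi$ is independent of $L.$}
Let $s=s_1$ and $\lambda\in\mathcal D.$ By Step 4, $\langle\Psi,g'\rangle$ is entire in
$L$ for every $g'.$ By~\eqref{circles} it is $O(|L|)$ on arbitrarily large circles.
Hence $\Psi=\Psi_0+L\Psi_1.$ Comparing the coefficients of $L^2$ and $L$ in
$(1-\lambda T)\Psi=h$ gives
\[
  A(s)\Psi_1=0,\qquad(1-\lambda N(s))\Psi_1=A_s*(\widehat F+\lambda V\Psi_0).
\]
As in Step 2, the first equation implies that $A_s*(V\overline\Psi_1)=0$ on all of
$\bbR^2.$ Pairing the second with $\overline\Psi_1$ therefore gives
$\langle(1-\lambda N(s))\Psi_1,\overline\Psi_1\rangle=0.$ Since $\|\lambda N(s)\|<1,$ we
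get $\Psi_1=0.$ The number $s_1$ ranges over an interval, and $\Omega$ is connected.
By the identity theorem, $\pa_L\Psi=0$ throughout $(\Omega\times\bbC)\setminus\{D=0\}.$

\medskip\noindent{\bf Step 6: the radiation pattern.}
Given $\omega\in\bbC_+$ and $0<\vartheta<\alpha,$ let $\kappa=-i\omega\sin\vartheta,$ and
define $s,L$ by~\eqref{split}. Then $\Re\kappa>0$ and $\beta=\omega\cos\vartheta,$ and
$(\omega,s)\in\Omega$ by~\eqref{types}. At this point $D\ne0.$ Otherwise~\eqref{ext}
would give a non-zero $H^2$-solution of $\Delta w+\omega^2(\sin^2\vartheta+V)w=0,$ which
is impossible for $\omega^2\notin[0,\infty).$

Since $\Im\beta<\Im\omega,$ the transform $\widehat X=\int e^{-i\beta z}X\,dz$ belongs to
$L^2(\bbR^2).$ It solves $(\Delta_y-s+\lambda V)\widehat X=\widehat F.$ Hence
$\widehat X=G_{s,L}*(\lambda V\widehat X-\widehat F),$ which says that $\Psi=-\widehat X$ in
$\cH.$ Differentiating $(1-\lambda T)\Psi=h$ with respect to $L,$ and using Step 5, we
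find that
\[
  A_s*(\widehat F-\lambda V\widehat X)=0
\]
on a disc, and thus on $\bbR^2$ by analyticity. Now $A_s(y)$ is the mean of
$e^{\kappa\eta\cdot y}$ over $\eta\in S^1.$ With
$\theta(\eta)=\eta\sin\vartheta+e\cos\vartheta,$ the last equation reads
\[
  \int_{S^1}e^{-\kappa\eta\cdot y}\,\cF_{\theta(\eta)}(\omega)J(\omega)\,d\eta=0
  \quad\text{ for all }y\in\bbR^2.
\]
Expanding in Fourier series in the angle of $y$ shows that
$\cF_{\theta(\eta)}(\omega)J(\omega)=0$ for every $\eta.$
\end{proof}

\section{From the Radiation Pattern to the Medium}\label{sec:end}
We call a holomorphic function on $\bbC_+,$ with values in a Banach space,
\emph{causal} if its norm is $O(|\omega|^ne^{C\Im\omega})$ for $\Im\omega\ge1.$ By
Lemma~\ref{lem:ct}, the functions $q,$ $R$ and $\cF_\theta$ are causal. The next
result is a local support theorem for the radiation field; compare~\cite{SaB}.

\begin{proposition}\label{prop:supp}
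Let $J:\bbC_+\to L^2(B)$ be causal. If $\cF_\theta(\omega)J(\omega)=0$ for all
$\omega\in\bbC_+$ and $0<\angle(\theta,e)<\alpha,$ then $R(\omega)J(\omega)=0$ outside $B$
for all $\omega\in\bbC_+.$
\end{proposition}

\begin{proof}
Fix a unit vector $\theta_0$ with $\angle(\theta_0,e)=\alpha/2,$ and let
$\omega=i\sigma,$ $\sigma\ge1.$ All constants below are independent of $\sigma.$ There
is a $\delta_1>0$ such that $\xi\cdot x\le(1-2\delta_1)|x|+C$ for $x\in\cK$ and all
$\xi$ within $\delta_1$ of the segment $[0,\theta_0].$ By~\eqref{ct},
$\|e^{(1-\delta_1)\sigma|x|}Q\|\le e^{C\sigma}.$ Thus
\[
  \widetilde Q(\zeta)=\int e^{\sigma\zeta\cdot x}Q(x)\,dx
\]
is holomorphic in the tube over these $\xi=\Re\zeta.$ On each plane $\Re\zeta=\xi,$ its
$L^2$ and $L^\infty$ norms are at most $e^{C\sigma}.$

By hypothesis $\widetilde Q$ vanishes at the real unit vectors near $\theta_0.$ It
therefore vanishes on the complex quadric $\zeta\cdot\zeta=1$ near $\theta_0.$ Hence
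$\widetilde Q/(\zeta\cdot\zeta-1)$ is holomorphic, and bounded by $e^{C\sigma},$ in a fixed
complex ball about $\theta_0.$ If $\Re\zeta=t\theta_0,$ then
\[
  \Re(1-\zeta\cdot\zeta)=1-t^2+|\Im\zeta|^2.
\]
For small $\delta>0$ and $0\le t\le1+\delta,$ this has a positive lower bound outside
that ball. It follows that $\widetilde Q/(\sigma^2(\zeta\cdot\zeta-1))$ is holomorphic in
the tube over a neighborhood of $[0,(1+\delta)\theta_0],$ with $L^2$-norms at most
$e^{C\sigma}.$ Near $\Re\zeta=0$ it is the Laplace transform of $X,$ since
$(\Delta-\sigma^2)X=Q.$ The Paley--Wiener theorem for tubes,
see~\cite[Ch.~III]{SW}, gives
\begin{equation}\label{fast}
  \|e^{(1+\delta)\sigma\theta_0\cdot x}\chi U(i\sigma)\|\le e^{C\sigma}.
\end{equation}

Since $U$ is causal, for large $n$ the function $\omega^{-n}U(\omega)$ is the
Fourier--Laplace transform, $\int e^{i\omega t}\mathbf u(t)\,dt,$ of a continuous
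$L^2$-valued function $\mathbf u$ that vanishes for $t<-C.$ Let $\mathcal C$ be an open
half cylinder of radius $1$ about the ray through $\theta_0,$ on which $\chi=1$ and
$\epsilon=1.$ In $\bbR\times\mathcal C$ we have $\pa_t^2\mathbf u=\Delta\mathbf u.$ For large
$r,$ let $B_r\subset\mathcal C$ be the unit ball centered at $r\theta_0,$ and let
$t_r=(1+\delta)r-C.$ By~\eqref{fast}, the $L^2(B_r)$-valued function
$e^{-i\omega t_r}\omega^{-n}U$ is bounded on the imaginary axis above $i.$ It is also
bounded on $\Im\omega=1.$ By the Phragm\'en--Lindel\"of theorem it is bounded for
$\Im\omega\ge1,$ and so $\mathbf u=0$ in $(-\infty,t_r)\times B_r.$

We now use Holmgren's theorem in the form of~\cite[Theorem 8.6.8]{Hor}: a solution
of a constant coefficient equation in an open convex set vanishes if it vanishes in
an open convex subset that meets every characteristic hyperplane meeting the larger
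set. It shows that $\mathbf u(t,x)=0$ for $x\in\mathcal C$ and
$t+\operatorname{dist}(x,B_r)<t_r.$ For fixed $x,$ this holds for $t<\delta r-C_x.$ Letting
$r\to\infty$ gives $\mathbf u=0$ in $\bbR\times\mathcal C.$ Hence $U(\omega)=0$ in
$\mathcal C$ for all $\omega,$ and unique continuation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
By the symmetry of $R,$ the guided amplitude equals $-\int_BJ\,u[W_b].$ By
Lemma~\ref{lem:bv} it vanishes just above the real axis. Lemmas~\ref{lem:cut}
and~\ref{lem:sep}(a) then show that $\int_BJu^{(j)}=0$ for every $j.$ Since $J$ is
causal, Propositions~\ref{prop:pat} and~\ref{prop:supp} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi_\theta(\omega)\in L^2(B)$ represent the radiation pattern of the first medium
at the port of $a,$ so that $\cF_\theta(\omega)J=\int_BJ\phi_\theta.$ This is a causal
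function. By~\eqref{sep}, we can apply Proposition~\ref{prop:pat} to this medium and
port, with $J=qu_{2,b}^{(l)}.$ We obtain
\[
  \int_Bq\,\phi_\theta\,u_{2,b}^{(l)}=0\quad\text{ for all }l,\ \theta\text{ and }\omega.
\]
Next apply Propositions~\ref{prop:pat} and~\ref{prop:supp} to the second medium and
the port of $b,$ with $J=q\phi_\theta.$ They show that $R_2(q\phi_\theta)=0$ outside $B.$
By symmetry, $\int q\phi_\theta R_2f=0$ for every $f\in L^2$ supported outside $B.$ This
says that the causal source $J=qR_2f$ has zero radiation pattern in the first medium.
Proposition~\ref{prop:supp} now gives
\begin{equation}\label{last}
  R_1(qR_2f)=0\quad\text{ outside }B.
\end{equation}

Fix $\omega\in\bbC_+$ and a ball $B'\supset\overline B.$ Let $v_1,v_2\in H^2(B')$ solve
$P_1v_1=0$ and $P_2v_2=0.$ By~\eqref{last}, $qR_2f=P_1\psi$ for a function $\psi\in H^2$
supported in $\overline B.$ Hence $\int qv_1R_2f=0.$ As $f$ is arbitrary,
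$R_2(qv_1)=0$ outside $B.$ The same integration by parts then gives
\[
  \int_Bq\,v_1v_2\,dx=0.
\]
For bounded, complex potentials in a ball in $\bbR^3,$ the products $v_1v_2$ of such
solutions span a dense subspace of $L^1,$ see~\cite{SU,NSU}. Therefore $q=0.$
\end{proof}

\section{Some Concluding Remarks}
We have shown that a single scattering coefficient of a generic network determines
its junction. Equivalently, no bounded change to such a network is invisible to this
coefficient. However far from the fibers the change is made, it alters the
coefficient at almost every frequency.

This is a uniqueness theorem, and we have not proved a stability estimate. The proof
uses analytic continuation and separates exponentially small terms, so we expect
reconstruction from one coefficient to be severely ill-conditioned. The junction may
be dispersive, but it is essential to the argument that the ports used for the
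measurement have a known permittivity that does not depend on the frequency.

Three cases are left open. The first is the reflection of a mode into itself, where
$s_a(\omega)=s_b(\omega)$ and Lemma~\ref{lem:sep} cannot separate the two variables. The
second is that of planar networks, such as those in~\cite{Ep1}, for which the
transverse Green's function has no logarithm. The third is Maxwell's equations. The
logarithm is present there, but we do not have a substitute for the positivity used
in Step 4 of the proof of Proposition~\ref{prop:pat}.

\appendix
\section{Non-degenerate Cross-sections are Generic}\label{app:gen}
The argument in this appendix is of a familiar type; compare~\cite{Uhl}.

\begin{proposition}
For any cross-section $V_0,$ the set of $\phi\in C^\infty(\bbR^2;\bbR)$ for which
$V=V_0e^\phi$ is non-degenerate is a countable intersection of open, dense sets.
\end{proposition}

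\begin{proof}
We can use the same $\kappa_0$ for every $\phi.$ The operator $N(0)$ is unitarily
equivalent to the operator with kernel $V^{1/2}(y)N_0(y-y')V^{1/2}(y')$ on
$L^2(\{V_0>0\}).$ This is positive and compact. It depends continuously on $\phi,$ and
analytically on $t$ along each line $\phi+t\psi.$ Let $\mathcal O_n$ be the set of $\phi$
for which its $n$ largest eigenvalues are simple, with eigenvectors $w\in\cH$ satisfying
$\langle w,1\rangle\ne0.$ This set is open. A multiple eigenvalue always has an
eigenvector orthogonal to $1,$ so by~\eqref{nondeg} the set in the proposition is
$\bigcap_n\mathcal O_n.$ It remains to show that $\mathcal O_n$ is dense in
$\mathcal O_{n-1}.$ Let $1/\lambda$ be the $n$th eigenvalue.

Suppose that it is multiple, with real orthonormal eigenvectors $w_1,w_2,\dots.$ Along
$\phi+t\psi$ it splits to first order according to the matrix
$\lambda^{-1}\langle\psi w_i,w_j\rangle.$ If this matrix were scalar for every $\psi,$ then
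$Vw_1w_2=0$ and $Vw_1^2=Vw_2^2,$ which is impossible. Finitely many arbitrarily small
perturbations therefore make the eigenvalue simple.

Now suppose that it is simple, with real eigenvector $w,$ and that
$\langle w,1\rangle=0.$ There is then an $h\in\cH$ with $(1-\lambda N(0))h=1$ and
$\langle h,w\rangle=0.$ Differentiating the eigenvalue equation along $\phi+t\psi$ gives
\[
  (1-\lambda N(0))\dot w=(\dot\lambda/\lambda)w+\lambda N(0)(\psi w).
\]
Pairing this with $h$ shows that
$\langle\dot w,1\rangle=\langle\psi w,\lambda N(0)h\rangle,$ and therefore
\[
  \frac d{dt}\int Vw\,dy=\langle\psi w,1\rangle+\langle\dot w,1\rangle=\langle\psi w,h\rangle.
\]
Both $w$ and $h=1+\lambda N_0*(Vh)$ extend to continuous, non-zero solutions of
$\Delta u+\lambda Vu=0$ on $\bbR^2.$ By unique continuation their product cannot vanish on
a disc where $V>0.$ Hence the derivative is non-zero for some $\psi,$ and
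$\phi+t\psi\in\mathcal O_n$ for small $t\ne0.$
\end{proof}

\end{document}
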